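# Trajectory Inference from Population Snapshots: Minimax Rates by Pooling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trajectory inference seeks the law of a diffusion from independent paths, each of which is observed only once. Lavenant, Zhang, Kim and Schiebinger showed that this law can be estimated consistently when the drift is a time-dependent gradient field, but their theory gives no rate. We determine the minimax rate, up to constants, on every compact connected manifold without boundary. The rate is explicit in the number of snapshots, the number of observations, and the temporal and spatial smoothness of the drift. It holds for the drift in $L^2$, and for the law on path space in Hellinger and Kullback–Leibler loss. It has three regimes, and an exact logarithmic factor in dimension two. We attain it by pooling the snapshots to estimate mean functions and inserting these into an elliptic equation. When the drift is smooth enough in space, we also show that smooth joint moments at several times can be estimated at the same dimension-free minimax rate as a mean function. All results allow a single observation per snapshot.

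## 1. Introduction

Stochastic differential equations (SDEs) are a standard model for evolving populations, notably of cells. The state of an individual follows

$$dX(t)=b(t,X(t))\,dt+\sqrt2\,dB(t),\qquad b=\nabla\Psi, \tag{1.1}$$

where $B$ is a Brownian motion and the potential $\Psi$ is unknown. Sequencing a cell destroys it, so an experiment yields only *snapshots*: independent samples from the marginal laws of $X$ at several times (Schiebinger et al., 2019). Recovering the law of the paths from such data is called *trajectory inference*.

We ask how accurately this can be done, and how many snapshots are needed. Our answer draws on two literatures, which we review first.

#### Inference from Snapshots

Hashimoto, Gifford and Jaakkola (2016) studied the recovery of time-independent potentials. Lavenant et al. (2024) treated (1.1) on a compact manifold. They proved that the marginals determine the law on paths. They also proved that an entropy-regularised estimator is consistent as the observation times become dense. Their argument is qualitative and leaves the rate of convergence open.

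Chizat et al. (2022) gave a grid-free algorithm for such estimators, and Neklyudov et al. (2023) proposed a variational method called action matching. Guan et al. (2024) studied identifiability for linear SDEs. Yao et al. (2025) obtained rates with a transition between few and many snapshots, but these concern the marginal densities. Schwank and Drton (2026) and Belomestny and Morozova (2026) estimate structured, time-independent drifts from cross-sectional data. To our knowledge, the optimal rate for the drift or the path law in (1.1) has not been determined in any dimension.

#### The Functional Data Viewpoint

Functional data analysis (FDA) compensates for sparse sampling by pooling across subjects (Yao, Müller and Wang, 2005). Its rates typically change form as the sampling becomes denser (Cai and Yuan, 2011).

Mohammadi, Santoro and Panaretos (2021) brought this approach to SDEs. They use Itô's formula to express the local coefficients through global moment functions. They then estimate those functions and their derivatives by pooling, and substitute. Their setting is a scalar equation with prescribed dependence on the state and at least two measurements per path. We take their three-step strategy and apply it with one measurement per path and a nonparametric multivariate drift.

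### 1.1 Our Contributions

1. We show that the Hellinger distance between two path laws is equivalent to an explicit Hilbert norm of the difference of their marginals (Proposition 1).
2. We construct a plug-in estimator and prove matching upper and lower bounds (Theorems 2 and 3). Suppose there are $m$ snapshots and $n$ observations in total, and the drift has smoothness $\alpha$ in time and $\beta$ in $d$-dimensional space. The minimax rate is
$$\mathcal R(m,n)=m^{-\alpha}+\varepsilon_n,\qquad \varepsilon_n=n^{-\frac1{2+1/\alpha+(d+2)/\beta}}+\left(\frac{(\log n)^{\mathbb 1\{d=2\}}}{n}\right)^{\frac1{2+3/\alpha+(d-2)_+/\beta}}. \tag{1.2}$$
3. For $\beta\ge1$ with $\beta>d/2$, we prove that joint moments are Lipschitz functions of the marginals in a weak norm. Their minimax rate is therefore much faster and does not depend on $d$ (Proposition 2 and Theorem 4).

## 2. Model and Measurement Scheme

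Let $\mathcal X$ be a smooth, compact, connected Riemannian manifold of dimension $d$ without boundary. Its volume measure is normalised to have mass one. We interpret (1.1) as the diffusion with generator $\Delta+b_t\cdot\nabla$. By Girsanov's theorem, this is well defined in law whenever $t\mapsto\|b_t\|_\infty$ is locally square integrable.

Let $e_0=1,e_1,\dots$ be an orthonormal basis with $-\Delta e_k=\lambda_k^2e_k$ and $0=\lambda_0<\lambda_1\le\cdots$. Weyl's law gives $\lambda_k\asymp k^{1/d}$. We write $\|\cdot\|$ for the $L^2$ norm on $\mathcal X$, $[0,1]$ or $[0,1]\times\mathcal X$, according to the argument. Set

$$\|u\|_{H^s}^2=\langle u,1\rangle^2+\sum_{k\ge1}\lambda_k^{2s}\langle u,e_k\rangle^2,\qquad \|u\|_{\alpha,\beta}^2=\|u\|^2_{H^\alpha(\mathbb R;L^2)}+\|u\|^2_{L^2(\mathbb R;H^\beta)}.$$

Sobolev norms of vector fields are defined in charts. Fix $\alpha>1/2$, $\beta>0$ and $R>0$, and assume:

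- **C(0)** The drift $b$ is defined on $\mathbb R\times\mathcal X$, and each $b_t$ is a gradient.
- **C(1)** $\|b\|_\infty+\|b\|_{\alpha,\beta}\le R$.
- **C(2)** The process starts at time $-1$, from an arbitrary unknown law.

Let $\mathcal P$ be the resulting class of laws $P$ of $(X(t))_{0\le t\le1}$. Write $\rho_t$ for the density of $X(t)$. Any fixed negative starting time would do in C(2). Some condition of this kind is needed, since an arbitrary law of $X(0)$ cannot be estimated in Hellinger distance.

We observe

$$Y_{ij}=X_{ij}(t_j),\qquad i=1,\dots,N,\quad j=1,\dots,m, \tag{2.1}$$

where:

i. the $X_{ij}$ are $n=mN$ independent paths with law $P\in\mathcal P$;

ii. the times are deterministic, with $t_j\in((j-1)/m,\,j/m]$;

iii. the number $N\ge1$ is unrestricted.

Constants implied by $\lesssim$ and $\asymp$ depend only on $\mathcal X,\alpha,\beta,R$, and in Section 4 also on $p$.

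## 3. Methodology and Theory

### 3.1 Motivation and Strategy

No increment of any path is observed, so the drift must be reached through global quantities.

#### Step 1: From mean functions to the drift

Let $\mu_k(t)=\mathbb E\,e_k(X(t))$. Itô's formula gives $\mu_k'=-\lambda_k^2\mu_k+\langle\rho_tb_t,\nabla e_k\rangle$. Together these identities form the Fokker–Planck equation

$$\operatorname{div}(\rho b)=\Delta\rho-\partial_t\rho. \tag{3.1}$$

Since $b_t=\nabla\Psi_t$, this is an elliptic equation for $\Psi_t$ at each time. This reading of (3.1) is classical in stochastic mechanics (Carlen, 1984), and it also underlies action matching.

#### Step 2: Pooling the snapshots

Each $\mu_k$ is the regression function of the scatterplot $\{(t_j,e_k(Y_{ij}))\}$. Polynomial fits over neighbouring snapshots estimate both $\mu_k$ and $\mu_k'$.

#### Step 3: Substitution

We insert the estimates into (3.1) and solve for the drift.

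### 3.2 Marginals, drift and path law: regularity and stability

Let $\varrho$ be a bounded function with $\inf\varrho>0$, and let $Z$ be an $L^2$ vector field. By the Lax–Milgram theorem, there is a unique gradient field $T_\varrho Z\in L^2$ with

$$\operatorname{div}(\varrho\,T_\varrho Z)=\operatorname{div}Z,\qquad\text{and it satisfies}\quad\|T_\varrho Z\|\le\|Z\|/\inf\varrho. \tag{3.2}$$

Let $\Delta^{-1}$ denote the inverse of $\Delta$ on mean-zero functions. Define

$$\mathcal Fu=\nabla u-\nabla\Delta^{-1}\partial_tu,\qquad \|u\|_{W^s}^2=\int_0^1\left(\|u_t\|_{H^{s+1}}^2+\|\partial_tu_t\|_{H^{s-1}}^2\right)dt,\qquad W=W^0.$$

Then (3.1) becomes

$$b=T_\rho\,\mathcal F\rho. \tag{3.3}$$

All the regularity we need from the marginals follows from that of the drift.

**Lemma 1.** *There are constants $0<c_*<C_*$ such that every $P\in\mathcal P$ satisfies $c_*\le\rho_t\le C_*$ for $t\in[0,1]$, $\|\rho\|_{W^\beta}\le C_*$, and*

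$$\sum_{k\ge1}\left(\lambda_k^2\|\mu_k\|^2_{H^\alpha(0,1)}+\lambda_k^{-2}\|\mu_k\|^2_{H^{\alpha+1}(0,1)}\right)\le C_*. \tag{3.4}$$

Write $d_H^2(P,P')=\int(\sqrt{dP}-\sqrt{dP'})^2$. On $\mathcal P$, the next result makes the identifiability theorem of Lavenant et al. (2024) quantitative.

**Proposition 1.** *For $P,P'\in\mathcal P$ with drifts $b,b'$ and marginals $\rho,\rho'$,*

$$d_H^2(P,P')\asymp \mathrm{KL}(P\,\|\,P')\asymp\|\rho_0-\rho_0'\|^2+\|b-b'\|^2\asymp\|\rho-\rho'\|_W^2.$$

### 3.3 Estimators

Let $\ell_0\ge2$ be a large enough integer depending only on $\alpha$, and assume $m\ge\ell_0$. Choose an integer $\ell\in[\ell_0,m]$ and put $h=\ell/m$. Group the intervals $((j-1)/m,j/m]$ into consecutive blocks, each containing between $\ell$ and $2\ell$ of them.

On each block, let $\widehat\mu_k$ be the least squares polynomial of degree $\lceil\alpha\rceil$ fitted to the points $(t_j,N^{-1}\sum_ie_k(Y_{ij}))$. Time derivatives of these fits are always taken within blocks, including in $\mathcal F$ and $\|\cdot\|_W$. For $K\ge1$, set

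$$\widehat\rho_t=1+\sum_{0<\lambda_k\le K}\widehat\mu_k(t)e_k,\qquad \widehat\rho^{\,+}=\max(\widehat\rho,c_*),\qquad \widetilde b=T_{\widehat\rho^{\,+}}\mathcal F\widehat\rho. \tag{3.5}$$

Let $\widehat b$ be the pointwise projection of $\widetilde b$ onto the ball of radius $R$. Let $\widehat P$ be the law of the diffusion with drift $\widehat b$ and initial density proportional to $\widehat\rho^{\,+}_0$.

### 3.4 Asymptotic Theory

Define

$$V(h,K)=\frac{K^{d+2}}{nh}+\frac{S(K)}{nh^3},\qquad S(K)=\begin{cases}1,&d=1,\\ \log(2K),&d=2,\\ K^{d-2},&d\ge3.\end{cases}$$

**Theorem 1.** *Uniformly over $P\in\mathcal P$,*

$$\mathbb E\left[\|\widehat\rho-\rho\|_W^2+\|\widehat\rho_0-\rho_0\|^2\right]\lesssim h^{2\alpha}+K^{-2\beta}+V(h,K).$$

**Theorem 2.** *Take $h\asymp\mathcal R(m,n)^{1/\alpha}$ and $K\asymp\mathcal R(m,n)^{-1/\beta}$. Then*

$$\sup_{P\in\mathcal P}\mathbb E\left[\|\widehat b-b\|^2+\mathrm{KL}(P\,\|\,\widehat P)\right]\lesssim\mathcal R(m,n)^2.$$

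**Theorem 3.** *For any deterministic allocation of $n\ge2$ observations to at most $m$ times in $[0,1]$,*

$$\inf_{\bar b}\sup_{P\in\mathcal P}\mathbb E\|\bar b-b\|^2\gtrsim\mathcal R(m,n)^2,\qquad \inf_{\bar P}\sup_{P\in\mathcal P}\mathbb E\,d_H^2(\bar P,P)\gtrsim\mathcal R(m,n)^2,$$

*where the infima are over all estimators.*

Since $d_H^2\le\mathrm{KL}$, the last two theorems give the following.

**Corollary 1.** *Under (2.1), the minimax risk is of order $\mathcal R(m,n)^2$ for squared $L^2$ loss on the drift, and for squared Hellinger and Kullback–Leibler loss on the path law. For a given $n$, the best rate over all deterministic designs is $\varepsilon_n$. The design (2.1) attains it if and only if $m\gtrsim\varepsilon_n^{-1/\alpha}$.*

**Remark 1.** The three terms of (1.2) have separate causes. The first comes from motion that occurs between snapshots and leaves them unchanged. The second is the cost of estimating $\nabla\rho$, and the third is the cost of estimating $\partial_t\rho$. The third dominates the second when $\beta\ge2\alpha$ for $d\ge2$, and when $\beta\ge3\alpha/2$ for $d=1$.

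**Remark 2.** A potential in $C^2([-1,1]\times\mathcal X)$ satisfies C(1) with $\alpha=\beta=1$, after extension in time. The path law is then estimated at rate $m^{-1}+n^{-1/(d+5)}$ in Hellinger distance. The same upper bound follows in total variation and in the 1-Wasserstein distance on path space.

The proofs are given in the Appendix.

## 4. Extensions

### 4.1 An easier target: joint moments

Often one only needs to know how earlier states relate to later ones. This is described by

$$G_P(\mathbf s;\mathbf f)=\mathbb E_P\prod_{i=1}^pf_i(X(s_i)),\qquad\mathbf s\in[0,1]^p.$$

For $p=2$ this is the second-moment surface of FDA, which is normally estimated from pairs of measurements on the same path. We use the loss

$$D_p^2(P,P')=\int_{[0,1]^p}\ \sup_{\max_i\|f_i\|_{H^{\beta+1}}\le1}|G_P(\mathbf s;\mathbf f)-G_{P'}(\mathbf s;\mathbf f)|^2\,d\mathbf s.$$

Throughout this section we assume:

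- **C(3)** $\beta\ge1$ and $\beta>d/2$.

Consider the convex set

$$\mathcal C=\left\{\varrho:\ \textstyle\int\varrho_t=1\text{ for all }t,\ \ \varrho\ge c_*,\ \ \|\varrho\|_{W^\beta}\le C_*\right\}.$$

For $\varrho\in\mathcal C$, let $P[\varrho]$ be the law with initial density $\varrho_0$ and drift $T_\varrho\mathcal F\varrho$. The Appendix shows that it is well defined. Every $P\in\mathcal P$ has $\rho\in\mathcal C$ and $P=P[\rho]$.

The drift depends on $\partial_t\rho$. Nevertheless, no derivative appears in the following bound.

**Proposition 2.** *Let $\rho,\rho'\in\mathcal C$ and $\delta=\rho-\rho'$. If $\max_i\|f_i\|_{H^{\beta+1}}\le1$, then*

$$|G_{P[\rho]}(\mathbf s;\mathbf f)-G_{P[\rho']}(\mathbf s;\mathbf f)|\lesssim\sum_{i=1}^p\|\delta_{s_i}\|_{H^{-\beta}}+\|\delta\|_{L^2(0,1;H^{-\beta})}.$$

Compute $\widehat\rho$ with $K=n$ and $h\asymp\max(m^{-1},n^{-1/(2\alpha+3)})$. Let $\check\rho$ be its projection onto $\mathcal C$ in the Hilbert space $L^2(0,1;H^{-\beta})$. Put

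$$\mathcal Q(m,n)=m^{-(\alpha+1)}+n^{-\frac{\alpha+1}{2\alpha+3}}.$$

**Theorem 4.** *For every fixed $p\ge1$,*

$$\inf_{\bar P}\sup_{P\in\mathcal P}\mathbb E\,D_p^2(\bar P,P)\asymp\sup_{P\in\mathcal P}\mathbb E\,D_p^2(P[\check\rho],P)\asymp\mathcal Q(m,n)^2.$$

Joint moments of any fixed order therefore have the same minimax rate as mean functions ($p=1$), although no path is seen twice.

### 4.2 Scope

As in Lavenant et al. (2024), the diffusivity is known. It cannot be identified in this model, because adding $c(\Delta+\nabla\log\rho\cdot\nabla)$ to the generator preserves both the marginals and the gradient structure. Our tuning uses $\alpha,\beta,R$. We do not treat adaptation, cell division, or the sharp rate for $D_p$ when C(3) fails.

## Appendix

We use the following standard facts. For (F1) and (F2), see Taylor (2011, Chapter 13) and Behzadan and Holst (2021).

**(F1)** For $s\ge0$, on $\mathbb R$ or $\mathcal X$, we have $\|uv\|_{H^s}\lesssim\|u\|_\infty\|v\|_{H^s}+\|v\|_\infty\|u\|_{H^s}$. Applying this in each variable separately gives the same inequality for $\|\cdot\|_{\alpha,\beta}$. On $\mathcal X$, multiplication $H^{s_1}\times H^{s_2}\to H^s$ is bounded if $s_1+s_2\ge0$, $s\le\min(s_1,s_2)$ and $s<s_1+s_2-d/2$. If $s>d/2$ and $\inf u>0$, then $\|1/u\|_{H^s}$ is bounded in terms of $\|u\|_{H^s}$ and $\inf u$.

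**(F2)** On both the Sobolev scale $H^s$ and the Hölder–Zygmund scale $C^s$, the operators $\nabla$ and $\operatorname{div}$ have order $1$, $\nabla\Delta^{-1}$ has order $-1$, and $\Pi=\nabla\Delta^{-1}\operatorname{div}$ has order $0$.

**(F3)** For an interval $I$, a function $u\in H^1(I)$ and $\lambda>0$,
$$\sup_Iu^2\le|I|^{-1}\int_Iu^2+\int_I\left(\lambda^2u^2+\lambda^{-2}u'^2\right).$$
Applied to each eigenfunction coefficient, this gives $\sup_t\|u_t\|_{H^s}\lesssim\|u\|_{W^s}$.

**(F4)** Let $\partial_tu=\Delta u+g$ on $I=[t_0,t_1]\subset[0,1]$. Suppose $\|g_t\|_{H^{s-1}}\le a_1(t)\|u_t\|_{H^s}+a_2(t)$ with $\int_Ia_1^2\lesssim1$. Then
$$\sup_I\|u_t\|_{H^s}+\|u\|_{W^s(I)}\lesssim\|u_{t_0}\|_{H^s}+\|a_2\|_{L^2(I)}.$$
Indeed, the eigenfunction expansion gives $\frac d{dt}\|u\|_{H^s}^2+\|u\|_{H^{s+1}}^2\le\|g\|_{H^{s-1}}^2+2\|u\|^2_{H^s}$. Gronwall's lemma applies, and the equation then bounds $\partial_tu$. For the linear equations below, the same estimate gives existence by Galerkin approximation, and uniqueness.

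### Proofs for Section 3

**Proof of Lemma 1.**

*I. Bounds on the density.* First let $b$ be smooth with $|b|\le R+1$. Then $\rho$ is a nonnegative solution of the divergence-form equation (3.1) for $t>-1$. The parabolic Harnack inequality (Aronson and Serrin, 1967), chained over finitely many charts, gives
$$\sup\rho_t\le C\inf\rho_{t+1/4},\qquad-3/4\le t\le2,$$
with $C=C(\mathcal X,R)$. Since $\int\rho_t=1$, we obtain $1/C\le\rho_t\le C$ for $t\in[-1/2,2]$.

A general $b$ is an almost everywhere limit of such smooth fields. By Girsanov's theorem and dominated convergence, the laws converge in total variation. The bounds therefore persist.

*II. Smoothness.* Put $\Omega=1+|\omega|^{2\alpha}+\lambda_k^{2\beta}$. For $\vartheta\in[0,1]$, consider the statement
$$\|\zeta\rho\|_{\vartheta\alpha,\vartheta\beta}\le C_\zeta\quad\text{for every time cutoff }\zeta\in C_c^\infty(-1/2,2). \tag{A.1}$$
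It holds for $\vartheta=0$ by part I. Assume it for some $\vartheta$. The function $u=\zeta\rho$ solves
$$(\partial_t-\Delta)u=\zeta'\rho-\operatorname{div}(\zeta\rho b).$$
By (F1) and (F2), the right side is bounded in $H^{\vartheta\alpha}(\mathbb R;H^{-1})\cap L^2(\mathbb R;H^{\vartheta\beta-1})$. Let $\widetilde u_k$ be the Fourier transform in time of $\langle u,e_k\rangle$. Since $|i\omega+\lambda_k^2|^2=\omega^2+\lambda_k^4$,
$$\sum_{k\ge1}\int\Omega^\vartheta\left(\lambda_k^2+\frac{\omega^2}{\lambda_k^2}\right)|\widetilde u_k(\omega)|^2\,d\omega\le C_\zeta'. \tag{A.2}$$

With $\kappa=\min(1/(2\alpha),1/\beta)$, we have
$$\lambda_k^2+\omega^2/\lambda_k^2\ge\max(\lambda_k^2,|\omega|)\gtrsim\Omega^\kappa.$$
Also $\langle u,1\rangle=\zeta$. Hence (A.1) holds for $\min(\vartheta+\kappa,1)$.

After finitely many steps, (A.2) holds with $\vartheta=1$. Take $\zeta=1$ on $[0,1]$. The term $\lambda_k^{2\beta}$ of $\Omega$ then bounds $\|\rho\|_{W^\beta}$, and the term $1+|\omega|^{2\alpha}$ gives (3.4). ∎

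**Proof of Proposition 1.** Put $\delta=\rho-\rho'$ and $E=\|\delta_0\|^2+\|b-b'\|^2$.

Subtracting the two equations (3.1) gives $b-b'=T_\rho(\mathcal F\delta-\delta b')$. By (3.2) and (F3), $E\lesssim\|\delta\|_W^2$. The same difference can be written as
$$\partial_t\delta=\Delta\delta-\operatorname{div}(\delta b')-\operatorname{div}\big(\rho(b-b')\big). \tag{A.3}$$
So (F4) with $s=0$ gives $\|\delta\|_W^2\lesssim E$.

Next, let $Q$ have a bounded drift $b^Q$ and initial density $g/\int g$, where $g\ge c_*$ is bounded. Girsanov's theorem gives
$$\mathrm{KL}(P\,\|\,Q)=\int\rho_0\log\frac{\rho_0}g+\log\int g+\frac14\iint|b-b^Q|^2\rho.$$
By $\log x\le x-1$, the first two terms sum to at most $\int(\rho_0-g)^2/g$. Thus
$$\mathrm{KL}(P\,\|\,Q)\lesssim\|\rho_0-g\|^2+\|b-b^Q\|^2. \tag{A.4}$$
In particular, $d_H^2(P,P')\le\mathrm{KL}(P\,\|\,P')\lesssim E$.

For the converse, let $P^\circ\in\mathcal P$ have drift $(b+b')/2$. Let $\mathbb E_x^\circ$ denote expectation under this drift with $X(0)=x$, and put $A=\int_0^1|b-b'|^2(t,X(t))\,dt$. Given $X(0)$, the geometric mean of the Girsanov densities of $P$ and $P'$ relative to $P^\circ$ is $e^{-A/16}$. Hence
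$$d_H^2(P,P')=\big\|\sqrt{\rho_0}-\sqrt{\rho_0'}\big\|^2+2\int\sqrt{\rho_0\rho_0'}\;\mathbb E^\circ_x\big(1-e^{-A/16}\big)\,dx.$$
We have $A\le4R^2$, and all marginal densities of $P,P',P^\circ$ lie in $[c_*,C_*]$. The first term is therefore $\gtrsim\|\delta_0\|^2$. The second is $\gtrsim\mathbb E_{P^\circ}A\ge c_*\|b-b'\|^2$. ∎

**Lemma 2.** *For $k\ge1$ and $s\in\{\alpha,\alpha+1\}$,*
$$\mathbb E\|\widehat\mu_k-\mu_k\|^2\lesssim h^{2s}\|\mu_k\|^2_{H^s(0,1)}+\frac1{nh},\qquad \mathbb E\|\widehat\mu_k'-\mu_k'\|^2\lesssim h^{2\alpha}\|\mu_k\|^2_{H^{\alpha+1}(0,1)}+\frac1{nh^3}.$$

*Proof.* Fix a block $I$. Every polynomial $\pi$ of degree at most $\lceil\alpha\rceil$ satisfies $\|\pi'\|_{L^2(I)}\lesssim h^{-1}\|\pi\|_{L^2(I)}$. Therefore
$$\Big|\frac1m\sum_{t_j\in I}\pi(t_j)^2-\int_I\pi^2\Big|\le\frac1m\int_I|(\pi^2)'|\le\frac12\int_I\pi^2,$$
provided $\ell_0$ is large enough. The least squares fit $\mathcal Sy$ to values $(y_j)$ is an orthogonal projection of rank $\lceil\alpha\rceil+1$ for the discrete norm. Consequently
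$$\|\mathcal Sy\|_{L^2(I)}^2\le\frac2m\sum_{t_j\in I}(\mathcal Sy)(t_j)^2\lesssim h\max_{t_j\in I} y_j^2. \tag{A.5}$$

The errors $\xi_j=N^{-1}\sum_ie_k(Y_{ij})-\mu_k(t_j)$ are independent and centred, with variance at most $C_*/N$. The first inequality in (A.5) gives $\mathbb E\|\mathcal S\xi\|^2_{L^2(I)}\lesssim1/n$. It follows that $\mathbb E\|(\mathcal S\xi)'\|^2_{L^2(I)}\lesssim1/(nh^2)$.

For the bias we use the Bramble–Hilbert lemma (Dupont and Scott, 1980) and the embedding $H^s\subset L^\infty$ for $s>1/2$. They provide a polynomial $\pi$ of degree at most $\lceil\alpha\rceil$ with
$$h^{1/2}\sup_I|\mu_k-\pi|\lesssim h^s|\mu_k|_{H^s(I)},$$
where $|\cdot|_{H^s(I)}$ is the Sobolev seminorm. When $s=\alpha+1$, the quantity $h\|(\mu_k-\pi)'\|_{L^2(I)}$ obeys the same bound.

Now write $\mathcal S\mu_k-\mu_k=\mathcal S(\mu_k-\pi)-(\mu_k-\pi)$ and apply (A.5). Then sum over the at most $1/h$ blocks, using $\sum_I|\mu_k|^2_{H^s(I)}\le|\mu_k|^2_{H^s(0,1)}$. ∎

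**Proof of Theorem 1.** Let $u_k=\widehat\mu_k-\mu_k$. Lemma 2, (3.4) and Weyl's law give
$$\mathbb E\sum_{0<\lambda_k\le K}\Big\{\lambda_k^2\|u_k\|^2+\lambda_k^{-2}\big(h^{-2}\|u_k\|^2+\|u_k'\|^2\big)\Big\}\lesssim h^{2\alpha}+V(h,K).$$
Here we used $s=\alpha$ for the first term and $s=\alpha+1$ for the second.

This sum bounds the contribution of the frequencies $\lambda_k\le K$ to $\|\widehat\rho-\rho\|_W^2$. It also bounds their contribution to $\|\widehat\rho_0-\rho_0\|^2$ up to a constant. To see this, apply (F3) on the first block and use $h^{-1}\le\lambda_k^2+\lambda_k^{-2}h^{-2}$.

The frequencies $\lambda_k>K$ contribute at most $K^{-2\beta}\|\rho\|^2_{W^\beta}$ to the first squared norm. By (F3) on $[0,1]$, they contribute at most a constant multiple of this to the second. ∎

**Proof of Theorem 2.** By (3.1) and (3.5),
$$\widetilde b-b=T_{\widehat\rho^{\,+}}\Big(\mathcal F(\widehat\rho-\rho)-(\widehat\rho^{\,+}-\rho)b\Big).$$
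Pointwise, $|\widehat\rho^{\,+}-\rho|\le|\widehat\rho-\rho|$ and $|\widehat b-b|\le|\widetilde b-b|$. So (3.2) gives $\|\widehat b-b\|\lesssim\|\widehat\rho-\rho\|_W$. By (A.4), both risks are bounded by the right side of Theorem 1.

Write $\mathcal R=\mathcal R(m,n)$. The stated $h$ and $K$ are admissible because $m^{-\alpha}\le\mathcal R\le3$. They give $h^{2\alpha}+K^{-2\beta}\asymp\mathcal R^2$. By (1.2), they also give
$$V(h,K)\lesssim\frac{\mathcal R^{-1/\alpha-(d+2)/\beta}}n+\frac{(\log n)^{\mathbb 1\{d=2\}}\,\mathcal R^{-3/\alpha-(d-2)_+/\beta}}n\lesssim\mathcal R^2.\qquad∎$$

For the lower bounds we prescribe the marginals and solve for the drift. This gives exact control of the law of the data.

Choose a chart in which the volume measure is Lebesgue measure, and a smooth enough Daubechies wavelet basis. Fix a large $j_0$. For each $j\ge0$, take $2^{jd}$ wavelets $\psi_{jl}$ of level $j_0+j$, all supported in one compact subset of the chart. They are orthonormal and have mean zero. For $|s|\le\beta+2$ they satisfy (Meyer, 1992)
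$$\Big\|\sum c_{jl}\psi_{jl}\Big\|_{H^s}^2\asymp\sum4^{js}c_{jl}^2,\qquad\Big\|\sum c_{jl}\psi_{jl}\Big\|_{C^s}\asymp\max2^{j(s+d/2)}|c_{jl}|. \tag{A.6}$$

Let $M\ge1$ and $J\ge0$ be integers, and now put $h=1/(2M)$. Among the $2M$ open intervals $((i-1)h,ih)$, select the $M$ that contain the fewest observations. Each of them contains at most $n/M$. Let $\chi_1,\dots,\chi_M$ be rescaled copies of a fixed smooth bump, supported in these intervals and with $\|\chi_i\|=1$.

For $a>0$ and a binary array $\theta$, define
$$\eta^\theta=a\sum_{i=1}^M\sum_{j=0}^J\sum_l\theta_{ijl}\,\chi_i(t)\psi_{jl}(x),\qquad w_j=4^j+h^{-2}4^{-j},\qquad\nu^2=a^2M\sum_{j=0}^J2^{jd}w_j.$$

**Lemma 3.** *There is $c_0>0$ with the following property. If $\nu\le c_0\min(h^\alpha,2^{-J\beta})$, then every $1+\eta^\theta$ is at least $1/2$ and is the flow of marginal densities of some $P_\theta\in\mathcal P$.*

*Proof.* Write $\eta=\eta^\theta$, extended by zero in time. Let $\gamma=\min(\beta,1/2)$ and
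$$\|u\|_{\mathcal A}=\|u\|_{\alpha,\beta}+\sup_t\|u_t\|_{C^\gamma}.$$
By (F1) and (F2), $\|uv\|_{\mathcal A}\lesssim\|u\|_{\mathcal A}\|v\|_{\mathcal A}$, and $\Pi$ is bounded in this norm.

By (A.6) and (F2), for integers $0\le r\le\lceil\alpha\rceil$,
$$\|\partial_t^r\mathcal F\eta\|\lesssim h^{-r}\nu,\qquad\|\mathcal F\eta\|_{L^2(\mathbb R;H^\beta)}\lesssim2^{J\beta}\nu.$$
At most one $\chi_i$ is nonzero at any time, so
$$\|(\mathcal F\eta)_t\|_{C^\gamma}\lesssim\max_{j\le J}\,2^{j(\gamma+d/2)}ah^{-1/2}w_j^{1/2}\lesssim2^{J\gamma}\nu.$$
The function $\eta$ satisfies the same bounds. Interpolating in $r$ gives
$$\|\eta\|_{\mathcal A}+\|\mathcal F\eta\|_{\mathcal A}\lesssim(h^{-\alpha}+2^{J\beta})\nu\lesssim c_0.$$

For small $c_0$ we thus have $|\eta|\le1/2$, and the map $b\mapsto\mathcal F\eta-\Pi(\eta b)$ is a contraction in $\|\cdot\|_{\mathcal A}$. Its fixed point $b$ is a gradient, vanishes for $t\notin[0,1]$, and has $\|b\|_{\mathcal A}\lesssim c_0$. So C(1) holds for small $c_0$.

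Taking the divergence of the fixed point equation shows that $1+\eta$ solves (3.1) with this drift. Start the diffusion from the uniform law at time $-1$. Its density solves the same equation, lies in $W$ by Lemma 1, and equals $1$ at time $0$. By (F4) it equals $1+\eta$. ∎

**Proof of Theorem 3.** All the $P_\theta$ have the same initial density. Proposition 1 and (A.6) give
$$d_H^2(P_\theta,P_{\theta'})\asymp\|b_\theta-b_{\theta'}\|^2\asymp a^2\sum_{i,j,l}w_j\,\mathbb 1\{\theta_{ijl}\ne\theta'_{ijl}\}. \tag{A.7}$$

We apply Assouad's argument (Tsybakov, 2009, Chapter 2). Suppose that changing one coordinate of $\theta$ changes the law of the data by at most $1/2$ in total variation. Then, for uniformly distributed $\theta$, every estimator of a given coordinate errs with probability at least $1/4$.

Given an estimator of $P$ or $b$, let $\widehat\theta$ index the nearest member of the family. The distance between the members $\widehat\theta$ and $\theta$ is at most twice the estimation error. By (A.7), the maximal risk is $\gtrsim\nu^2$. We use this twice, with a small constant $c>0$.

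*I. Motion between snapshots.* Take $M=m$, $J=0$ and $a=ch^{\alpha+3/2}$. Then $\nu\asymp ch^\alpha$, so Lemma 3 applies. The selected intervals contain no observation times, so the law of the data does not depend on $\theta$. The risk is $\gtrsim m^{-2\alpha}$.

*II. Sampling noise.* Take $M\asymp\varepsilon_n^{-1/\alpha}$, $2^J\asymp\varepsilon_n^{-1/\beta}$ and $a=cn^{-1/2}$. We have $\sum_{j\le J}2^{j(d-2)}\asymp S(2^J)$ and $J+1\asymp\log n$. Hence
$$\nu^2\asymp c^2V(h,2^J)\asymp c^2\varepsilon_n^2,$$
and Lemma 3 applies.

Changing $\theta_{ijl}$ affects at most $n/M=2nh$ observations. For one taken at time $t$, the Kullback–Leibler divergence is at most the $\chi^2$ divergence, which is at most $2a^2\chi_i(t)^2\lesssim a^2/h$. The total divergence is therefore $\lesssim na^2=c^2$. Pinsker's inequality gives the required bound in total variation. The risk is $\gtrsim\varepsilon_n^2$. ∎

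### Proofs for Section 4

By C(3) and (F1), multiplication by an $H^\beta$ function is bounded on $H^s$ for $0\le s\le\beta$, and $H^{\beta+1}$ is an algebra.

**Lemma 4.** *If $\varrho\ge c_*$ and $\|\varrho\|_{H^\beta}\lesssim1$, then $\|T_\varrho Z\|_{H^s}\lesssim\|Z\|_{H^s}$ for $s\in\{\beta-1,\beta\}$.*

*Proof.* Write $T_\varrho Z=\nabla\phi$. Since $\varrho\nabla\phi-Z$ is divergence-free,
$$\Delta\phi=\operatorname{div}(Z/\varrho)+\nabla(1/\varrho)\cdot(\varrho\nabla\phi-Z).$$
Let $0<s\le\beta$, and let $0<\kappa\le\min(1,s)$ with $\kappa<\beta-d/2$. By (F1), multiplication maps $H^{\beta-1}\times H^{s-\kappa}$ into $H^{s-1}$. With (F2), this gives
$$\|\nabla\phi\|_{H^s}\lesssim\|Z\|_{H^s}+\|\nabla\phi\|_{H^{s-\kappa}}.$$
Start from (3.2) and iterate finitely many times. ∎

For $\varrho\in\mathcal C$, (F3) gives $\sup_t\|\varrho_t\|_{H^\beta}\lesssim1$. Lemma 4 then gives
$$\|T_\varrho\mathcal F\varrho\|_{L^2(0,1;H^\beta)}\lesssim1. \tag{A.8}$$
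As $H^\beta\subset L^\infty$, the law $P[\varrho]$ is well defined.

**Proof of Proposition 2.** Let $P=P[\rho]$ and $P'=P[\rho']$, with drifts $b$ and $b'$. Order the times as $0=s_0\le s_1\le\dots\le s_p$, and put $I_i=[s_{i-1},s_i]$.

*I. A perturbation formula.* On each $I_i$, solve
$$\partial_tq^i=\Delta q^i-\operatorname{div}(q^ib),\qquad\partial_tv^i+\Delta v^i+b'\cdot\nabla v^i=0,$$
with the linking conditions
$$q^1=\rho,\qquad q^{i+1}_{s_i}=f_iq^i_{s_i},\qquad v^p_{s_p}=f_p,\qquad v^i_{s_i}=f_iv^{i+1}_{s_i}.$$
Apply (F4) with $s=\beta$ to $q^i$, and with $s=\beta+1$ to $v^i$ in reversed time. By (A.8),
$$\sup_{I_i}\|q^i_t\|_{H^\beta}+\|q^i\|_{W^\beta(I_i)}+\sup_{I_i}\|v^i_t\|_{H^{\beta+1}}+\|v^i\|_{W^{\beta+1}(I_i)}\lesssim1. \tag{A.9}$$

Since $\beta>d/2$, Itô's formula applies to $v^i$, by approximation with its eigenfunction partial sums. With the Markov property, it gives $G_{P'}=\langle\rho_0',v_0^1\rangle$.

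The function $t\mapsto\langle q_t,v_t\rangle$ has no jumps at the $s_i$, and its derivative is $\langle q\nabla v,b-b'\rangle$. The special case $\rho'=\rho$ shows that $G_P=\langle q^p_{s_p},f_p\rangle$. In general, therefore,
$$G_P-G_{P'}=\langle\delta_0,v^1_0\rangle+\sum_{i=1}^p\int_{I_i}\langle q^i\nabla v^i,b-b'\rangle\,dt. \tag{A.10}$$

*II. Eliminating the drift difference.* Let $\phi^i_t$ have mean zero and satisfy $\nabla\phi^i=T_\rho(q^i\nabla v^i)$. Because $b-b'$ is a gradient,
$$\langle q^i\nabla v^i,b-b'\rangle=\langle\rho\nabla\phi^i,b-b'\rangle.$$
Test (A.3) against $\phi^i$, whose regularity is checked in part III. This gives
$$\int_{I_i}\langle q^i\nabla v^i,b-b'\rangle\,dt=\Big[\langle\delta_t,\phi_t^i\rangle\Big]_{s_{i-1}}^{s_i}-\int_{I_i}\big\langle\delta,(\partial_t+\Delta+b'\cdot\nabla)\phi^i\big\rangle\,dt. \tag{A.11}$$

On $I_1$ we have $q^1=\rho$, so $\phi^1$ and $v^1$ differ by a function of time alone. Since $\delta_0$ has mean zero, the boundary term at time $0$ cancels $\langle\delta_0,v_0^1\rangle$ in (A.10).

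*III. Regularity of the test function.* We drop the index $i$. Lemma 4 and (A.9) give $\sup_t\|\phi_t\|_{H^{\beta+1}}\lesssim1$. By (A.8), $b'\cdot\nabla\phi$ is then bounded in $L^2(I_i;H^\beta)$. So is
$$\Delta\phi=\rho^{-1}\big(\nabla q\cdot\nabla v+q\Delta v-\nabla\rho\cdot\nabla\phi\big),$$
because each product has one factor bounded in $L^2(I_i;H^\beta)$ and the others bounded in $L^\infty(I_i;H^\beta)$.

For the time derivative, put $Z=q\nabla v$. Then
$$\nabla\phi_{t'}-\nabla\phi_t=T_{\rho_{t'}}\big(Z_{t'}-Z_t-(\rho_{t'}-\rho_t)\nabla\phi_t\big).$$
Both $\partial_t\rho$ and $\partial_tZ=\partial_tq\,\nabla v+q\nabla\partial_tv$ are bounded in $L^2(I_i;H^{\beta-1})$. Lemma 4 with $s=\beta-1$ therefore shows that $\partial_t\phi$ exists and is bounded in $L^2(I_i;H^\beta)$.

Insert these bounds into (A.11), use the duality of $H^\beta$ and $H^{-\beta}$, and sum over $i$. ∎

**Proof of Theorem 4.**

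*I. Upper bound.* The set $\mathcal C$ is convex and weakly compact in $W^\beta$, so it is closed in $L^2(0,1;H^{-\beta})$. The projection $\check\rho$ therefore exists, and it is no farther from $\rho\in\mathcal C$ than $\widehat\rho$ is.

Square the bound of Proposition 2 and integrate over $\mathbf s$. With Lemma 2, this gives
$$\mathbb E\,D_p^2(P[\check\rho],P)\lesssim\mathbb E\|\widehat\rho-\rho\|^2_{L^2(0,1;H^{-\beta})}\lesssim\sum_{k\ge1}\lambda_k^{-2\beta}\Big(h^{2\alpha+2}\|\mu_k\|^2_{H^{\alpha+1}(0,1)}+\frac1{nh}\Big)+n^{-2\beta}.$$
Since $\beta\ge1$, the bias sum is $\lesssim h^{2\alpha+2}$ by (3.4). Since $\beta>d/2$, the series $\sum_k\lambda_k^{-2\beta}$ converges. The chosen $h$ gives the bound $\mathcal Q(m,n)^2$.

*II. Lower bound.* Use the family of Lemma 3 with $J=0$, and call its single wavelet $\psi$. Taking $f_1=\psi/\|\psi\|_{H^{\beta+1}}$ and $f_2=\dots=f_p=1$ shows that
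$$D_p^2(P_\theta,P_{\theta'})\gtrsim a^2\sum_i\mathbb 1\{\theta_i\ne\theta_i'\}.$$

Set $a=ch^{\alpha+3/2}$, so that Lemma 3 applies. If $M=m$, all the laws of the data coincide. If $M\asymp n^{1/(2\alpha+3)}$, then $na^2\asymp c^2$, and neighbouring laws are close as in the proof of Theorem 3.

In both cases Assouad's argument bounds the risk below by a multiple of $a^2M\asymp h^{2\alpha+2}$. The two cases give the two terms of $\mathcal Q(m,n)^2$. ∎

## References

Aronson, D. G. and Serrin, J. (1967). Local behavior of solutions of quasilinear parabolic equations. *Arch. Rational Mech. Anal.* 25.

Behzadan, A. and Holst, M. (2021). Multiplication in Sobolev spaces, revisited. *Ark. Mat.* 59.

Belomestny, D. and Morozova, E. (2026). Nonparametric inference for density-dependent McKean–Vlasov diffusions. arXiv:2609.01166.

Cai, T. T. and Yuan, M. (2011). Optimal estimation of the mean function based on discretely sampled functional data: phase transition. *Ann. Statist.* 39.

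Carlen, E. A. (1984). Conservative diffusions. *Comm. Math. Phys.* 94.

Chizat, L., Zhang, S., Heitz, M. and Schiebinger, G. (2022). Trajectory inference via mean-field Langevin in path space. *NeurIPS*.

Dupont, T. and Scott, R. (1980). Polynomial approximation of functions in Sobolev spaces. *Math. Comp.* 34.

Guan, V., Janssen, J., Rahmani, H., Warren, A., Zhang, S., Robeva, E. and Schiebinger, G. (2024). Identifying drift, diffusion, and causal structure from temporal snapshots. arXiv:2410.22729.

Hashimoto, T., Gifford, D. and Jaakkola, T. (2016). Learning population-level diffusions with generative RNNs. *ICML*.

Lavenant, H., Zhang, S., Kim, Y.-H. and Schiebinger, G. (2024). Toward a mathematical theory of trajectory inference. *Ann. Appl. Probab.* 34.

Meyer, Y. (1992). *Wavelets and Operators*. Cambridge University Press.

Mohammadi, N., Santoro, L. V. and Panaretos, V. M. (2021). Nonparametric estimation for SDE with sparsely sampled paths: an FDA perspective. arXiv:2110.14433.

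Neklyudov, K., Brekelmans, R., Severo, D. and Makhzani, A. (2023). Action matching: learning stochastic dynamics from samples. *ICML*.

Schiebinger, G. et al. (2019). Optimal-transport analysis of single-cell gene expression identifies developmental trajectories in reprogramming. *Cell* 176.

Schwank, R. and Drton, M. (2026). Non-parametric recovery of causal diffusion mechanisms from steady-state observations. arXiv:2606.30467.

Taylor, M. E. (2011). *Partial Differential Equations III*, 2nd ed. Springer.

Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer.

Yao, F., Müller, H.-G. and Wang, J.-L. (2005). Functional data analysis for sparse longitudinal data. *J. Amer. Statist. Assoc.* 100.

Yao, R., Nitanda, A., Chen, X. and Yang, Y. (2025). Learning density evolution from snapshot data. arXiv preprint.
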